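\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A Short Proof of Xue's Upper Bound on Relaying over Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A discrete memoryless relay channel is considered in which the relay $Z$ and the destination $Y$ observe the source $X$ through independent links, and the relay reaches the destination through a lossless link of rate $R_0$. Xue bounded its capacity by combining the blowing-up lemma, Arimoto's strong converse and channel simulation. A short proof of the general form of that bound is given. It uses none of these three tools, nor the typical sets or reverse hypercontractivity of later work. An independent copy of the relay's observation is altered, letter by letter, so that it produces the relay's message. Pinsker's inequality shows that few letters change, and Fano's inequality then gives the bound. The statement obtained is somewhat stronger than the original and covers both statistically degraded cases.
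\end{abstract}

\section{Introduction}

The capacity of the relay channel has been sought since van der Meulen \cite{Meulen} introduced the model. The standard converse is the cut-set bound of Cover and El Gamal \cite{CoverElGamal}. When the relay is joined to the destination by a lossless link of rate $R_0$, this bound reads
\[
R\le \max_{p(x)}\min\{I(X;Y)+R_0,\ I(X;Y,Z)\},
\]
and for small $R_0$ it often equals $C_{XY}+R_0$, where $C_{XY}$ is the capacity of the direct link. Zhang \cite{Zhang}, and later Aleksic, Razaghi and Yu \cite{Aleksic}, found channels for which it is not tight.

Xue \cite{Xue} obtained an explicit gap when $Y$ and $Z$ are independent given $X$. The proof turns a relay code into a guessing strategy for the destination. The destination imitates the relay's observation by channel simulation with side information, and then guesses the relay's message, or ``color'', from a Hamming ball around the imitation. The chance of success is bounded below by a generalized blowing-up lemma and above by Arimoto's converse \cite{Arimoto}.

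Several other methods have followed. Wu, \"Ozg\"ur and Xie \cite{WOX} replaced the guessing strategy by an entropy inequality, which they proved by applying the blowing-up lemma to the typical sets of many independent uses of the code. Wu and \"Ozg\"ur \cite{WO} extended this to unequal links. For identical links, Liu and \"Ozg\"ur \cite{LiuOzgur} gave a much shorter derivation of an inequality of the same kind, in which the main work is done by the reverse hypercontractivity theorem of \cite{MOS}. El Gamal, Gohari and Nair \cite{EGN} obtained a tighter capacity bound from the Csisz\'ar--K\"orner--Marton sum identity. Theirs is an optimization over an auxiliary random variable, and further estimates are needed to turn it into an explicit bound such as Xue's.

In this paper we prove the main result of \cite{Xue} (Theorem 10 there, Theorem \ref{thm:main} here) from textbook inequalities alone. Let $J$ be the color, let $H(J|X^n)=na_n$, and let $\tilde Z^n$ be a second output of the source--relay link, independent of $J$ given $X^n$. The proof consists of two observations.
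\begin{itemize}
\item Conditioning on $J$ changes the distributions of the relay's successive letters by a total divergence of exactly $na_n$. By Pinsker's inequality, $\tilde Z^n$ can therefore be turned into a sequence of color $J$ by changing at most $n\sqrt{a_n}$ letters on average.
\item The altered sequence determines $J$. Fano's inequality, applied to each letter, therefore bounds $H(J|\tilde Z^n)$. Thus when $a_n$ is small, the relay is of little use to a destination that has been given $\tilde Z^n$.
\end{itemize}

The letter-by-letter construction is Marton's coupling \cite{Marton}, which we write out in full. Polyanskiy and Wu \cite{PW} used couplings to compare entropies in converses for interference channels, and Bai, Wu and \"Ozg\"ur \cite{BWO} did so for the Gaussian relay channel. Giving a receiver an extra output whose correlation with its own can be chosen freely is an idea going back to Sato \cite{Sato}. The inequalities in Theorems \ref{thm:repair} and \ref{thm:two} are in substance those of \cite{WOX,WO}. Our contribution is the direct proof: the coupling is performed conditionally on the codeword and the color, so that no concentration inequality is ever needed.

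Section II fixes the notation. Section III proves the entropy inequality, and Section IV turns it into bounds on the rate. Sections V and VI deduce Xue's theorems for degraded and for general channels, and Section VII concludes.

\section{Definitions, Notations and a Bound on Arimoto's Exponent}

The channel is $p(y,z|x)=p(y|x)p(z|x)$. It is memoryless and has finite alphabets $\Omega_X,\Omega_Y,\Omega_Z$. In a coding strategy of rate $R$ and length $n$, the source sends $X^n$, uniform on a set of $\lceil 2^{nR}\rceil$ codewords. The relay forwards a \emph{color} $J=g_n(Z^n)$ that takes at most $2^{nR_0}$ values, and the destination outputs $f_n(J,Y^n)$.

\begin{definition}
A sequence of strategies of rate $R$ is \emph{feasible} if $\Pr(f_n(J,Y^n)\ne X^n)\to0$. The rate $R$ is then also called feasible.
\end{definition}

\begin{definition}
A \emph{companion channel} is a memoryless channel $\bar p(y,z|x)$ with marginals $p(y|x)$ and $p(z|x)$. Its capacity from $X$ to $(Y,Z)$ is denoted by $\bar C_{XYZ}$.
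\end{definition}

The following notation is used throughout.
\begin{itemize}
\item Logarithms are to base 2, $H_2$ is the binary entropy function, and $u^+:=\max\{u,0\}$.
\item $C_{XY}$ and $C_{XZ}$ are the capacities of the two links, and $a_n:=H(J|X^n)/n\in[0,R_0]$.
\item $F(t):=H_2(t)+t\log|\Omega_Z|$ for $0\le t\le1$, and $F(t):=F(1)$ for $t>1$.
\end{itemize}

We rely on three facts from \cite{CoverThomas}. Fano's inequality says that if $U,U'$ take values in $\Omega$ and differ with probability $\epsilon$, then $H(U|U')\le H_2(\epsilon)+\epsilon\log|\Omega|$. Pinsker's inequality says that
\[
\|P-Q\|:=\sum_z (P(z)-Q(z))^+\le\sqrt{\tfrac{\ln2}{2}\,D(P\|Q)} .
\]
Finally, $n$ uses of a memoryless channel of capacity $C$ carry mutual information at most $nC$, whatever the input distribution.

\subsection{Arimoto's Exponent}

Xue's theorems are stated in terms of
\[
\calE_Y(R):=\sup_{\rho\in[-1,0)}\Big(-\rho R+\min_{p(x)}\Phi_0(\rho,p)\Big),
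\]
where
\[
\Phi_0(\rho,p):=-\log\sum_y\Big(\sum_x p(x)\,p(y|x)^{1/(1+\rho)}\Big)^{1+\rho}
\]
and the value at $\rho=-1$ is understood as a limit. The exponent $\calE_Z(R)$ is defined in the same way from $p(z|x)$. We do not need the operational meaning of these quantities. We need only the following comparison, which was also made in \cite{WOX}.

\begin{lemma}\label{lem:exp}
$\calE_Y(R)\le(R-C_{XY})^+$ and $\calE_Z(R)\le(R-C_{XZ})^+$.
\end{lemma}

{\bf Proof:} This follows from Jensen's inequality; see Appendix \ref{app:exp}. \qed

\section{Repairing a Sequence to the Relay's Color}

\begin{theorem}\label{thm:repair}
Suppose that, given $(X^n,J)$, the sequence $\tilde Z^n$ has distribution $\prod_{k}p(z_k|X_k)$. Then
\[
H(J|\tilde Z^n)\le nF(\sqrt{a_n}).
\]
\end{theorem}

{\bf Proof:} We alter $\tilde Z^n$ into a sequence $V^n$, one letter at a time. Suppose $V^{k-1}$ has been chosen. Let $Q_k:=p(\cdot|X_k)$, and let $P_k$ be the conditional distribution of $Z_k$ given $(X^n,J,Z^{k-1})$, evaluated at $(X^n,J,V^{k-1})$. Using fresh randomness, keep the letter, $V_k=\tilde Z_k$, with probability
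\[
\min\{1,\ P_k(\tilde Z_k)/Q_k(\tilde Z_k)\}.
\]
Otherwise draw $V_k$ from the distribution proportional to $(P_k-Q_k)^+$.

The earlier steps did not look at $\tilde Z_k$, so given $(X^n,J,V^{k-1})$ it still has distribution $Q_k$. Under this conditioning, the letter is thus changed with probability $\|P_k-Q_k\|$, and $V_k$ has distribution $\min\{P_k,Q_k\}+(P_k-Q_k)^+=P_k$. By induction, $(X^n,J,V^k)$ is distributed as $(X^n,J,Z^k)$. In particular every $P_k$ is well defined, and $g_n(V^n)=J$ with probability one.

Since $Q_k$ is also the distribution of $Z_k$ given $(X^n,Z^{k-1})$, the chain rule gives
\begin{equation}\label{eq:chain}
\sum_k\E D(P_k\|Q_k)=\sum_k I(J;Z_k|X^n,Z^{k-1})=I(J;Z^n|X^n)=na_n .
\end{equation}
By Pinsker's inequality and the concavity of the square root,
\begin{equation}\label{eq:d}
d:=\frac1n\sum_k\Pr(V_k\ne\tilde Z_k)\le\sqrt{\tfrac{\ln2}{2}\,a_n}\le\sqrt{a_n}.
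\end{equation}
Since $V^n$ determines $J$, Fano's inequality and the concavity of $F$ on $[0,1]$ give
\[
H(J|\tilde Z^n)\le H(V^n|\tilde Z^n)\le\sum_kH(V_k|\tilde Z_k)\le nF(d).
\]
Also $H(J|\tilde Z^n)\le n\log|\Omega_Z|=nF(1)$. By concavity again, $\min\{F(d),F(1)\}\le F(t)$ for every $t\ge d$, and we take $t=\sqrt{a_n}$. \qed

\section{Two Inequalities on Any Feasible Rate}

For a feasible sequence of strategies, define
\begin{equation}\label{eq:c2}
c_2:=C_{XY}-\liminf_n\tfrac1nI(X^n;Y^n)\ \ge0 .
\end{equation}
Fix a subsequence along which this lower limit is attained and $a_n$ converges. Let $a$ be the smaller of $1$ and the limit of $a_n$, so that $0\le a\le\min\{R_0,1\}$. The truncation at $1$ serves only to make $H_2(\sqrt a)$ meaningful.

\begin{theorem}\label{thm:two}
For every feasible sequence of strategies of rate $R$ and every companion channel,
\begin{align}
R&\le C_{XY}-c_2+R_0-a,\label{eq:first}\\
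R&\le \bar C_{XYZ}+F(\sqrt a)-a.\label{eq:second}
\end{align}
\end{theorem}

{\bf Proof:} Let $W$ be any observation that includes $Y^n$ and is independent of $J$ given $X^n$. By Fano's inequality $H(X^n|W,J)=o(n)$, so
\begin{equation}\label{eq:fano}
nR-o(n)\le I(X^n;W,J)=I(X^n;W)+H(J|W)-na_n .
\end{equation}
Take $W=Y^n$ and use $H(J|W)\le nR_0$. In the limit along the subsequence this gives \eqref{eq:first}.

Next draw each $\tilde Z_k$ from $\bar p(z|X_k,Y_k)$ with fresh randomness, and take $W=(Y^n,\tilde Z^n)$. Given $(X^n,J)$, this pair has distribution $\prod_k\bar p(y_k,z_k|X_k)$. Hence $I(X^n;W)\le n\bar C_{XYZ}$, and Theorem \ref{thm:repair} gives $H(J|W)\le H(J|\tilde Z^n)\le nF(\sqrt{a_n})$. Since $F$ is continuous, and constant beyond $1$, the limit of \eqref{eq:fano} gives \eqref{eq:second}. \qed

\section{Upper Bound for Statistically Degraded Channels}

The channel $XYZ$ is called degraded if $p(z|x)=\sum_yq_1(z|y)p(y|x)$ for some transition matrix $q_1$. This includes the case in which $Y$ and $Z$ are i.i.d.\ given $X$. Likewise, $XZY$ is degraded if $p(y|x)=\sum_zq_2(y|z)p(z|x)$ for some $q_2$. The next statement contains Theorems 4, 6 and 8 of \cite{Xue}.

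\begin{theorem}\label{thm:degraded}
If $XYZ$ is degraded, there is one $a\in[0,\min\{R_0,1\}]$ such that every feasible rate $R$ satisfies
\[
R-C_{XY}\le R_0-a\quad\text{and}\quad\calE_Y(R)\le H_2(\sqrt a)+\sqrt a\log|\Omega_Z| .
\]
If $XZY$ is degraded, the same holds with $\calE_Z$ in place of $\calE_Y$.
\end{theorem}

{\bf Proof:} In the first case the companion channel $p(y|x)q_1(z|y)$ has $\bar C_{XYZ}=C_{XY}$. In the second, $p(z|x)q_2(y|z)$ has $\bar C_{XYZ}=C_{XZ}$. Apply Theorem \ref{thm:two} to feasible rates tending to their supremum $R^*$, and let $a$ be a limit point of the resulting constants. Then $R^*\le C_{XY}+R_0-a$ and $R^*-\bar C_{XYZ}\le F(\sqrt a)$. Both inequalities persist for $R\le R^*$, and Lemma \ref{lem:exp} finishes the proof. \qed

Since $F(0)=0$, the proof also shows that in either case a feasible rate above both $C_{XY}$ and $C_{XZ}$ forces $a>0$. Such a rate is therefore strictly below $C_{XY}+R_0$.

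\section{The General Upper Bound without Channel Simulation}

The general theorem involves one more quantity.

\begin{definition}
The \emph{point mutual information} is $i(X^n;Y^n):=\log\big(p(Y^n|X^n)/p(Y^n)\big)$. The \emph{liminf in probability} of random variables $T_n$ is the largest $\alpha$ for which $\Pr(T_n\le\alpha-\epsilon)\to0$ whenever $\epsilon>0$.
\end{definition}

\begin{lemma}\label{lem:spectrum}
Let $i(X^n;Y^n)/n$ have liminf in probability $C_{XY}-c_1$, and let $c_2$ be given by \eqref{eq:c2}. Then $c_1\ge0$, and $c_1>0$ implies $c_2>0$.
\end{lemma}

{\bf Proof:} This is a variance estimate for the direct link alone; see Appendix \ref{app:spectrum}. \qed

\begin{theorem}[{\cite[Theorem 10]{Xue}}]\label{thm:main}
Consider a feasible sequence of strategies of rate $R$ for which $i(X^n;Y^n)/n$ has liminf in probability $C_{XY}-c_1$. There are constants $c_2\ge0$ and $a\ge0$ such that, for every companion channel,
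\begin{enumerate}
\item[i)] $R\le C_{XY}-c_2+R_0-a$;
\item[ii)] $\calE_Y(R)\le\bar C_{XYZ}-C_{XY}+c_1+H_2(\sqrt a)+\sqrt a\log|\Omega_Z|$;
\item[iii)] $c_2>0$ whenever $c_1>0$.
\end{enumerate}
\end{theorem}

{\bf Proof:} Take $c_2$ and $a$ from Section IV. Claim i) is \eqref{eq:first}, and claim iii) is part of Lemma \ref{lem:spectrum}. By Lemma \ref{lem:exp}, inequality \eqref{eq:second} and the fact that $\bar C_{XYZ}\ge C_{XY}$,
\begin{equation}\label{eq:strong}
\calE_Y(R)\le(R-C_{XY})^+\le\bar C_{XYZ}-C_{XY}+F(\sqrt a).
\end{equation}
Since $c_1\ge0$, this gives ii). \qed

\subsection{Discussion on Theorem \ref{thm:main}}

The constants have the same meaning as in \cite{Xue}. There, $a$ is a subsequential limit of $H(J|X^n)/n$, and $c_2$ is a number such that $I(X^n;Y^n)/n$ has a subsequential limit at most $C_{XY}-c_2$. Our $c_2$ is the largest such number.

The proof gives slightly more than the theorem asks. By \eqref{eq:strong}, the term $c_1$ in ii) can be dropped, and $\calE_Y(R)$ can be replaced by the larger quantity $(R-C_{XY})^+$. The term $c_1$ arose in \cite{Xue} as part of the rate needed to simulate $\tilde Z^n$. Here the destination is simply given $\tilde Z^n$, and the chain rule in \eqref{eq:fano} accounts for the cost.

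\begin{remark}\label{rem:sharp}
For small $a$, $F(\sqrt a)$ is of order $\sqrt a\log(1/a)$. Reverse hypercontractivity improves the order to $\sqrt a$ \cite{LiuOzgur}. The construction of Section III achieves this order too:
\begin{equation}\label{eq:sharp}
H(J|\tilde Z^n)\le n\sqrt{a_n}\,\big(2.1+0.6\log|\Omega_Z|\big).
\end{equation}
This is shown in Appendix \ref{app:sharp}. None of the theorems above depends on it.
\end{remark}

\section{Concluding Remarks}

Marton's coupling already lies beneath the proof in \cite{Xue}, where it is quoted in order to derive the blowing-up lemma. That step converts a bound on an average distance into a statement about sets. One must then select good codewords and good colors and count the points of a Hamming ball, or pass to typical sets as in \cite{WOX}. Fano's inequality needs only the average distance, so all of this can be omitted.

Our aim has been a simpler proof, and we claim no improvement on the capacity bound of \cite{EGN}.

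\appendices

\section{Proof for Lemma \ref{lem:exp}}\label{app:exp}

Let $p(x)$ achieve $C_{XY}$, let $s=-\rho\in(0,1)$, and put $L:=p(Y|X)/p(Y)$, so that $\E\log L=C_{XY}$. By Bayes' rule and two uses of Jensen's inequality,
\[
2^{-\Phi_0(-s,p)}=\E\Big[\big(\E[L^{s/(1-s)}\,|\,Y]\big)^{1-s}\Big]\ge\E L^s\ge2^{sC_{XY}} .
\]
Hence $sR+\Phi_0(-s,p)\le s(R-C_{XY})\le(R-C_{XY})^+$, and the case $s=1$ follows in the limit. Minimizing over the input distribution can only lower the left side. The proof for $\calE_Z$ is the same. \qed

\section{Proof for Lemma \ref{lem:spectrum}}\label{app:spectrum}

Write $C=C_{XY}$ and $T_n=i(X^n;Y^n)/n$. The capacity-achieving output distribution $q$ satisfies $D(p(\cdot|x)\|q)\le C$ for every $x$ \cite[Theorem 4.5.1]{Gallager}. Split
\[
nT_n=\sum_k\log\frac{p(Y_k|X_k)}{q(Y_k)}+\log\frac{\prod_kq(Y_k)}{p(Y^n)} .
\]
Given $X^n$, the sum has independent terms, mean at most $nC$, and variance at most $n\sigma^2$, where $\sigma$ depends only on the channel. The ratio in the last term has mean at most $1$, and $(\log u)^+\le u$. Therefore
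\[
\E(T_n-C)^+\le\sigma/\sqrt n+1/n\to0 .
\]
By Markov's inequality this gives $c_1\ge0$. It also gives
\[
c_2=\limsup_n\E(C-T_n)=\limsup_n\E(C-T_n)^+ .
\]
If $c_2=0$, Markov's inequality shows that $\Pr(T_n\le C-\epsilon)\to0$ for every $\epsilon>0$, so $c_1=0$. \qed

\section{Proof for Remark \ref{rem:sharp}}\label{app:sharp}

We keep the notation of Section III and may assume $d>0$. Let $B_k$ indicate that letter $k$ is changed. Given $(X^n,J,\tilde Z^n,V^{k-1})$, which determines $B^{k-1}$, this happens with probability $r_k:=(1-P_k(\tilde Z_k)/Q_k(\tilde Z_k))^+$. Let $r$ be $r_k$ at an independent uniform index, so that $\E r=d$. Then
\begin{align*}
H(J|\tilde Z^n)&\le I(J;B^n|\tilde Z^n)+H(V^n|B^n,\tilde Z^n)\\
&\le n\big(H_2(d)-\E H_2(r)\big)+nd\log|\Omega_Z| .
\end{align*}
We have $H_2(d)\le d\log(e/d)$ and $H_2(r)\ge r\log(1/r)$. These bounds, Jensen's inequality with weights $r/d$, and $\ln u\le2\sqrt u/e$ give in turn
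\[
H_2(d)-\E H_2(r)\le\E\Big[r\log\frac{er}{d}\Big]\le d\log\frac{e\,\E r^2}{d^2}\le\frac{2}{\ln2}\sqrt{\frac{\E r^2}{e}} .
\]
Finally, $((1-u)^+)^2\le2(u\ln u-u+1)$ for $u\ge0$. Put $u=P_k(\tilde Z_k)/Q_k(\tilde Z_k)$, average, and use \eqref{eq:chain} to get $\E r^2\le2a_n\ln2$. Together with \eqref{eq:d} this proves \eqref{eq:sharp}, since $2\sqrt{2/(e\ln2)}<2.1$ and $\sqrt{(\ln2)/2}<0.6$. \qed

\end{document}
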